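# Turing Kernels for Induced and Directed Paths: When Does Planarity Help?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen, Pilipczuk, and Wrochna asked whether the problems of finding an induced path or a directed path on $k$ vertices admit polynomial Turing kernels on planar graphs. We answer both questions. Long Induced Path has a polynomial Turing kernel on planar graphs, and in fact on every graph class that excludes a minor. The kernel rests on a structural theorem: an $n$-vertex graph that excludes a fixed minor, and cannot be split into two large parts by a constant number of vertices, has a chordless cycle of length $n^{\Omega(1)}$.

For directed paths the answer is the opposite. We show that Directed Long Path is WK[1]-hard on planar digraphs, so it has no polynomial Turing kernel unless every problem in WK[1] has one.

*Keywords:* Turing kernelization, induced paths, graph minors

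## 1. Introduction

A kernelization replaces an instance of a hard problem by a single small instance. For many problems this is too much to ask. A disjoint union of graphs has a path on $k$ vertices exactly when one of them does, and this rules out polynomial kernels for most path problems unless NP ⊆ coNP/poly [2, 7]. The argument does not apply to algorithms that may ask many small questions, which are called Turing kernels. Hermelin et al. [9] introduced the class WK[1] and conjectured that its hard problems have no Turing kernels of polynomial size.

Path problems have been the main test case for this notion. Jansen [10] gave polynomial Turing kernels for Long Path on planar, bounded-degree, claw-free, and $K_{3,t}$-minor-free graphs. Jansen, Pilipczuk, and Wrochna [11] gave one for every class that excludes a topological minor. In their conclusion they ask whether the induced and the directed versions of the problem have polynomial Turing kernels on planar graphs. To our knowledge, neither question has been answered.

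The kernels of [10, 11] depend on theorems that provide paths of length $n^{\Omega(1)}$ in sparse 3-connected graphs, such as that of Chen, Yu, and Zang [3]. These theorems fail for induced paths: a 3-connected planar graph may have only induced paths of logarithmic length (see [5]). The difficulty is that an induced path depends on all the non-adjacencies of its vertices.

Our reduction rule uses a marking idea of Fomin, Jansen, and Pilipczuk [6], developed for parameterizations by vertex cover. They consider properties that depend on only *few adjacencies* of each vertex, and reduce a graph by marking witnesses for every adjacency pattern on a constant number of vertices. Having a chordless cycle is such a property, because a cycle can be rerouted through the first neighbor that a vertex has on it. We use a similar rerouting to make cycles longer. We contract paths between chordless cycles to single vertices, and select among them so that each depends on just two adjacencies. Repeated merging then gives a chordless cycle of polynomial length in every unbreakable graph that excludes a minor (Theorem 5). A graph without a long induced path therefore has a part with constant-size boundary, to which marking applies. The result is a polynomial Turing kernel for Long Induced Path on $H$-minor-free graphs, for every $H$ (Theorem 6). Merging many disjoint cycles in rounds is also the strategy of Segal and Verstraete [18] for ordinary cycles in tough graphs, where chords do no harm.

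Planarity does not help in the same way for directed paths. For general digraphs, a recent reduction [21, Proposition 3.3] turns a $k$-clique instance into a path instance of length $O(k^2\log n)$, which implies WK[1]-hardness. Włodarczyk and Zehavi [20] proved WK[1]-hardness of Planar Disjoint Paths, where the endpoints of the paths are prescribed. We show that finding a single long directed path is WK[1]-hard in planar digraphs (Theorem 7).

Section 2 collects definitions and the known results that we use. Section 3 proves the structural theorem. Section 4 gives the kernel and the lower bound, which are summarized in Table 1.

## 2. Preliminaries

### 2.1. Parameterized Complexity and Turing Kernels

A *polynomial Turing kernel* decides an instance $(x,k)$ in polynomial time, using an oracle for a language in NP on queries of size $k^{O(1)}$. As in [11], the choice of language is immaterial: for an NP-complete problem, each query can be translated into an instance of the problem itself. By self-reduction the oracle also supplies witnesses.

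A *polynomial parameter transformation* is a polynomial-time many-one reduction that increases the parameter at most polynomially. WK[1]-hardness is defined by these reductions, and a polynomial Turing kernel for a WK[1]-hard problem gives one for every problem in WK[1]. Deciding whether an $n$-vertex graph has a $k$-clique is WK[1]-complete for the parameter $k\log n$ [9].

### 2.2. Graphs

Graphs are finite and simple. Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. A *hole* is an induced cycle on at least four vertices. An *induced minor* is obtained by deleting vertices and contracting edges. Undoing contractions one at a time gives the following.

**Observation 1.** *A hole in an induced minor of $G$ yields a hole of $G$ that is at least as long and lies in the union of the corresponding branch sets.*

A *separation* of $G$ is a pair $(L,R)$ with $L\cup R=V(G)$ and no edge between $L\setminus R$ and $R\setminus L$. Its *order* is $|L\cap R|$. The graph is *$(P,q)$-unbreakable* if every separation of order at most $q$ has $|L\setminus R|\le P$ or $|R\setminus L|\le P$. A *tangle* of order $\theta$ declares one side of each separation of order less than $\theta$ to be small, in such a way that $G$ is not the union of the subgraphs induced by three small sides.

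**Proposition 1.** *Let $G$ have Euler genus at most $\alpha$, and put $c=3\alpha+3$ and $t=2\alpha+3$.*

1. *Every minor of $G$ on $v$ vertices has at most $cv$ edges, and $K_{3,t}$ is not a minor of $G$.*
2. *Let $X\subseteq V(G)$, and consider disjoint connected sets in $G-X$. At most $2|X|+2\alpha$ of them have three or more neighbors in $X$. They have at most $(c+3)(|X|+1)$ different neighborhoods in $X$.*

*Proof.* By Euler's formula, a minor on $v\ge3$ vertices has at most $3v-6+3\alpha$ edges, and at most $2v-4+2\alpha$ if it is bipartite. This gives (1). After contracting the connected sets, it also gives the first part of (2). The neighborhoods of size two are the edges of a minor on $X$, and there are at most $|X|+1$ smaller neighborhoods. ∎

We use Menger's theorem and the grid minor theorem [15] freely. We also use a standard consequence of the separator theorem [1]: for all $\alpha$ and $\eta>0$ there is an $r$ such that every $n$-vertex graph of Euler genus at most $\alpha$ can be split into components of size at most $r$ by deleting at most $\eta n$ vertices. Four further results are needed. The first is a consequence of Mader's min-max formula.

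**Theorem 1** ([14]). *Let $T_1,\dots,T_m$ be disjoint vertex sets in a graph, and let $\nu$ be the maximum number of disjoint paths that each join two different sets $T_i$. Then some set of at most $2\nu$ vertices meets all such paths.*

**Theorem 2** ([19]). *For all $t$ and $L$, every graph of sufficiently large treewidth contains $K_{t,t}$ as a subgraph or has a hole of length at least $L$.*

In a *rooted minor* of a graph with labeled roots, each root belongs to the branch set of the root with the same label.

**Theorem 3** ([17]). *For each $j$, the graphs with $j$ labeled roots contain no infinite antichain under the rooted minor relation.*

**Theorem 4** ([16], in the form given in [4]). *For every graph $H$ there are $\alpha$ and $\theta>3\alpha+3$ with the following property. Let $G$ be $H$-minor-free, with a tangle of order at least $\theta$. Then there is a set $A$ of at most $\alpha$ vertices such that $G-A$ is the union of edge-disjoint subgraphs $G_0,G_1,\dots,G_r$, where:*

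1. *Distinct $G_i$ meet only in $G_0$. We write $\Omega_i=V(G_i)\cap V(G_0)$ for $i\ge1$.*
2. *$G_0$ is embedded in a surface of Euler genus at most $\alpha$. There are closed discs $\Delta_1,\dots,\Delta_r$ with disjoint interiors such that $G_0$ meets $\Delta_i$ exactly in $\Omega_i$, which lies on its boundary.*
3. *At most $\alpha$ of $G_1,\dots,G_r$ are* vortices*. The others, called* flaps*, have $|\Omega_i|\le3$.*
4. *If $G_i$ is a vortex and $w_1,w_2,\dots$ are the vertices of $\Omega_i$ in order around $\Delta_i$, then $G_i$ has a path decomposition $(X_1,X_2,\dots)$ with one bag $X_j\ni w_j$ for each $j$, and $|X_j\cap X_{j+1}|\le\alpha$.*
5. *Every flap and every bag lies in the small side of a separation of $G$ of order at most $3\alpha+3$.*

### 2.3. Problem Definitions

> **Long Induced Path**
> **Input:** A graph $G$ and an integer $k$.
> **Parameter:** $k$.
> **Question:** Does $G$ have an induced path on $k$ vertices?

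> **Directed Long Path**
> **Input:** A digraph $D$ and an integer $k$.
> **Parameter:** $k$.
> **Question:** Does $D$ have a simple directed path on $k$ vertices?

## 3. Long Holes in Unbreakable Graphs

This section proves the following theorem.

**Theorem 5.** *For every graph $H$ there are $q$, $n_0$, and $\varepsilon>0$ such that every graph on $n\ge n_0$ vertices that is*

*(i) $H$-minor-free, and*

*(ii) $(n^{1/4},q)$-unbreakable,*

*has a hole of length at least $n^\varepsilon$.*

Complete bipartite graphs show that (i) cannot be omitted. Condition (ii) cannot be weakened to 3-connectivity, even for planar graphs. Start with a triangle and, for $d$ rounds, put a new vertex in every inner face and join it to the three corners. The resulting triangulation has $\Theta(3^d)$ vertices. The older neighbors of each vertex form a clique, so every induced path has $O(d)$ vertices.

We first work in a surface, under a stronger connectivity assumption.

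**Definition 1.** Let $p\colon\mathbb N\to\mathbb N$ be non-decreasing. A graph $F$ is *$(p,q)$-firm* if, for every set $S$ of at most $q$ vertices, all but at most $p(|S|)$ vertices of $F-S$ lie in one component.

An *$(\alpha,p,q)$-pair* $(G,Z)$ consists of a graph $G$ of Euler genus at most $\alpha$ and a set $Z$ of at most $\alpha$ vertices such that $G-Z$ is $(p,q)$-firm. An *$(m,\ell)$-family* is a set of $m$ pairwise anticomplete holes in $G-N[Z]$, each of length at least $\ell$.

The vertices of $Z$ will stand for vortices, which the holes must avoid. For planar graphs one can take $Z=\emptyset$. Throughout, $c$ and $t$ are the constants of Proposition 1.

### 3.1. Merging Holes through Few Adjacencies

The next lemma trades the number of holes in a family for their length.

**Lemma 1.** *For all $\alpha$ and $p$ there are $q_1$, $L$, and $\gamma>0$ such that the following holds. If an $(\alpha,p,q_1)$-pair has an $(m,\ell)$-family with $m\ge4$ and $\ell\ge L$, then for some integer $d\ge1$ it has an $(m',\frac34(d+1)\ell)$-family with $m'\ge\gamma m/d^3$.*

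*Proof.* Let $(G,Z)$ be the pair and let $F=G-Z$. We use the constants
$$w=t\big(200^2+(404c)^2\big)+200\cdot404c\,(8c+1)(9t^2+1),\qquad D=64c(w+\alpha t),$$
$$q_1=8cD,\qquad L=100D\,(p(q_1)+2).$$
Until the final step, "hole" means a member of the given family. A *link* is a path in $F$ from one hole, its *owner*, to a different hole, its *target*, with no inner vertex on any hole.

**Claim 1.** *There are at least $Dm/8$ disjoint links such that each hole owns at most $D$ of them.*

*Proof.* For each hole $C$, add to $F$ a set $T_C$ of $D$ new vertices adjacent to all of $C$. Suppose that $Dm/8$ disjoint paths each join two different sets $T_C$. We may assume that their inner vertices lie in $F$. Orient each path. If it starts in $T_C$, stop it at its first vertex on a hole other than $C$, and start it at its last vertex on $C$ before that point. This gives the required links.

Otherwise, by Theorem 1, a set $S'$ of fewer than $Dm/4$ vertices meets all such paths. Put $S=S'\cap V(F)$. Fewer than $m/4$ holes have $T_C\subseteq S'$, and fewer than $m/4$ have at least $D$ vertices in $S$. Each of the remaining holes, of which there are at least $m/2$, has a subpath on more than $p(q_1)$ vertices that avoids $S$. These subpaths lie in different components of $F-S$.

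By firmness, at most one of these components has $q_1/2$ or fewer neighbors. Contracting them gives a minor with at most $m+|S|\le Dm$ vertices and more than $(m/2-1)\,4cD\ge cDm$ edges. This contradicts Proposition 1. ∎

Every link has an inner vertex, since the holes are anticomplete. Contract the interior of each link to a single vertex, called a *connector*. The two ends of the link are the *feet* of the connector. All feet are distinct. By Observation 1 it suffices to find the new family in the contracted graph, whose Euler genus is still at most $\alpha$.

A connector may have many neighbors besides its feet. We first eliminate its adjacencies to unrelated holes and connectors.

**Claim 2.** *There is a set of at least $3^{-(2+8cw)}m/32$ holes, called* guests*, such that each guest $C$ has a set $B_C$ of $w$ connectors that it owns, with a common target, its* host*. No host is a guest. Among all guests, hosts, sets $B_{C'}$ with $C'\ne C$, and vertices of $Z$, the set $B_C$ is adjacent only to $C$ and its host.*

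*Proof.* Let $x\ge Dm/8\ge m$ be the number of connectors. Contracting the holes gives a minor on $m+x\le2x$ vertices, with at most $2cx$ edges. So at least $x/2\ge Dm/16$ connectors are adjacent to at most $8c$ holes and connectors in total. Keep only these.

By Proposition 1, at most $2cm$ ordered pairs (owner, target) occur. The pairs with fewer than $w+\alpha t$ connectors account for at most $Dm/32$ connectors. Each hole owns at most $D$ connectors, so at least $m/32$ holes $C$ own $w+\alpha t$ connectors with a common target $C^+$.

A vertex $z\in Z$ is adjacent to fewer than $t$ of these connectors. Otherwise they would form a $K_{3,t}$ minor with $C$, $C^+$, and $z$. Let $B_C$ consist of $w$ of them that have no neighbor in $Z$.

Color the holes red, blue, or gray, independently and uniformly at random. A hole $C$ for which $B_C$ is defined becomes a guest if:

- $C$ is red and $C^+$ is blue; and
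- every other hole that is adjacent to $B_C$, or owns a connector adjacent to $B_C$, is gray.

This prescribes the colors of at most $2+8cw$ holes. Some coloring therefore yields the required number of guests, and the stated properties follow from the colors. ∎

Keep only the guests, their hosts, and the sets $B_C$. An *arc* of a hole is a subpath containing at most one hundredth of its vertices. If all neighbors of a connector on a hole lie in one arc, its *span* is the shortest subpath of that arc containing them. We now confine the remaining adjacencies of the connectors.

**Claim 3.** *Let $C^+$ be a host with $d_0\ge1$ guests. For at least $d_0/(2w)$ of these guests $C$ we can choose an arc of $C$, an arc of $C^+$, and nonadjacent $y_C,y'_C\in B_C$ such that:*

- *all neighbors of $y_C$ and $y'_C$ on the two holes lie in the chosen arcs;*
- *on each of the two arcs, their spans are anticomplete; and*
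- *the arcs of $C^+$ chosen for different guests are disjoint.*

*Proof.* Partition each guest into at most $200$ arcs. Partition $C^+$ into at most $200+d_0$ arcs, each containing at most $w$ feet. Contract the arcs of $C^+$ and the sets $C\cup B_C$. The resulting minor has at most $c(200+2d_0)\le202c\,d_0$ edges. Hence for at least half of the guests $C$, the set $B_C$ is adjacent to at most $404c$ arcs of $C^+$. Fix such a guest.

Since there is no $K_{3,t}$ minor, we have the following.

$(*)$ *For two disjoint subpaths of $C$, or of $C^+$, fewer than $t$ vertices of $B_C$ are adjacent to both.*

Indeed, the other hole would be the third branch set.

Thus all but $t(200^2+(404c)^2)$ vertices of $B_C$ are adjacent to just one arc of $C$ and one arc of $C^+$. By the choice of $w$, at least $(8c+1)(9t^2+1)$ of them use the same two arcs. Each is adjacent to at most $8c$ connectors, so $9t^2+1$ of them are pairwise nonadjacent.

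Consider their spans on one of the two arcs. By $(*)$, each edge lies in fewer than $t$ spans. A span without edges consists of the foot of its connector, and feet are distinct. So any two consecutive vertices together meet at most $3(t-1)+2<3t$ spans. Join two spans when they intersect or are adjacent. This defines an interval graph with clique number at most $3t$, which is therefore $3t$-colorable. Color the connectors in this way for both arcs. Two of the $9t^2+1$ connectors receive the same pair of colors, and we take them as $y_C$ and $y'_C$.

An arc of $C^+$ contains a foot for each guest that chose it, so at most $w$ guests chose it. Keep one guest for each chosen arc. ∎

We now merge $C^+$ with the $d$ guests selected in Claim 3. For each of them, and on each of its two arcs, delete all vertices strictly between the first and the last neighbor of $\{y_C,y'_C\}$. The spans are anticomplete, so at least one vertex is deleted from each arc. Of the two neighbors that survive on an arc, one is adjacent only to $y_C$ and the other only to $y'_C$.

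Each of $y_C,y'_C$ is left with exactly two adjacencies, one to $C$ and one to $C^+$. The remainder of $C$, extended by $y_C$ and $y'_C$, is an induced path that replaces the deleted part of $C^+$. After all $d$ replacements we have a hole of length at least
$$0.99\,d\ell+\max(0,1-d/100)\,\ell\ \ge\ \tfrac34(d+1)\ell .$$
By Claim 2, the holes obtained from different hosts are anticomplete and avoid $N[Z]$.

Put $\gamma=3^{-(2+8cw)}/(128w)$. The values $d$ of all hosts sum to at least $2\gamma m$. Since $\sum_{d\ge1}d\cdot\gamma m/d^3<2\gamma m$, some value $d$ occurs for at least $\gamma m/d^3$ hosts. ∎

### 3.2. Finding Many Holes

To start the merging process we need many holes of constant length. The counting argument below is of the kind used for protrusion decompositions [13].

**Lemma 2.** *For all $\alpha$, $p$, and $L$ there are $q_2$ and $\beta>0$ such that every $(\alpha,p,q_2)$-pair $(G,Z)$ with $n=|V(G-Z)|$ sufficiently large has an $(m,L)$-family with $m\ge\beta n$.*

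*Proof.* Let $F=G-Z$. We first show that, for some $\tau$ depending only on $\alpha$ and $L$, every induced subgraph of $F$ of treewidth at least $\tau$ contains a hole of length at least $L$ that avoids $N[Z]$.

Such a subgraph has a large grid minor. Choose $\alpha t+1$ disjoint large subgrids side by side, together with the row just above them and the row just below them. A vertex of $Z$ is adjacent to fewer than $t$ of the subgrids, as otherwise it would form a $K_{3,t}$ minor with them and the two rows. So some subgrid has no neighbor in $Z$. Apply Theorem 2 to the subgraph induced by its branch sets.

Put $q_2=2\tau+2$. We will choose a large constant $M$ and then a small constant $\eta>0$. Delete at most $\eta n$ vertices of $F$ so that all components have at most $r=r(\alpha,\eta)$ vertices. If at least $\eta n/r$ components have treewidth at least $\tau$, we are done with $\beta=\eta/r$. Otherwise, deleting these components as well gives a set $X$ such that $|X|\le2\eta n$ and $F-X$ has treewidth less than $\tau$. We derive a contradiction.

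Take a rooted tree decomposition of $F-X$ with bags of size at most $\tau$. Working from the leaves, select at most $n/M$ nodes such that deleting their bags leaves components of size at most $M$. Close the selected set under lowest common ancestors, which at most doubles it. Let $X'$ be the union of $X$ and the selected bags. Then $|X'|\le(2\eta+2\tau/M)n$. Every component of $F-X'$ has at most $M$ vertices and at most $2\tau$ neighbors in $X'\setminus X$.

By Proposition 1, at most $2|X|+2\alpha$ components have three or more neighbors in $X$. Every other component has at most $q_2$ neighbors in all. For large $n$, firmness implies that the latter components with any one neighborhood contain at most $p(q_2)$ vertices in total. Using Proposition 1 again,
$$n\le|X'|+(c+3)(|X'|+1)\,p(q_2)+M(2|X|+2\alpha).$$
For $M$ sufficiently large and then $\eta$ sufficiently small, the right-hand side is at most $n/2+O(1)$, a contradiction. ∎

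### 3.3. Reduction to Surfaces

It remains to turn an unbreakable graph into a pair. In the next lemma it is essential that $p$ does not depend on $q$, since the orders $q_1$ and $q_2$ are chosen after the function.

**Lemma 3.** *There is a function $p$ such that, for every $q$ and all sufficiently large $n$, every $(n^{1/4},q)$-unbreakable graph $G$ on $n$ vertices has a $(p,q)$-firm induced minor with at least $\sqrt n/2$ vertices.*

*Proof.* Let $S$ be a set of $s\le q$ vertices. Some component of $G-S$ has more than $n^{1/4}$ vertices, since otherwise the components could be divided into two groups of more than $n^{1/4}$ vertices each. The other components then contain at most $n^{1/4}$ vertices in total.

Put each vertex into a set $U$ independently with probability $n^{-1/2}$. The probability that the other components contain at least $4s+8$ vertices of $U$ is at most $(n^{-1/4})^{4s+8}=n^{-s-2}$. By a union bound, there is a set $U$ with $|U|\ge\sqrt n/2$ for which this happens for no $S$. By Menger's theorem:

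$(**)$ *For every $s\le q$, any two subsets of $U$ of size at least $5s+9$ are joined by $s+1$ disjoint paths.*

Among the minors of $G$ rooted at $U$ that satisfy $(**)$, let $F$ have the fewest vertices. Adding edges preserves $(**)$, so we may take $F$ to be an induced minor.

Let $S\subseteq V(F)$ have size $s\le q$. By $(**)$ and the same grouping argument, some component $K$ of $F-S$ contains all but at most $5s+8$ vertices of $U\setminus S$. Regard $J=F-K$ as a graph rooted at $T=S\cup(U\setminus K)$. It has at most $6s+8$ roots.

The *profile* of $J$ lists, for all $T_1,T_2\subseteq T$, the maximum number of disjoint $T_1$–$T_2$ paths in $J$. For given $s$ there are finitely many profiles. By Theorem 3, finitely many rooted graphs are minor-minimal among those with a given profile. So $J$ has a rooted minor $J'$ with the same profile and at most $p(s)$ vertices, for a non-decreasing function $p$ that depends on nothing else.

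Replace $J$ by $J'$ to obtain a graph $F'$. We claim that $F'$ satisfies $(**)$. Let $(L,R)$ be a separation of $F'$. By Menger's theorem and the equality of profiles, $J$ has a separation $(L_J,R_J)$ with $T\cap L\subseteq L_J$ and $T\cap R\subseteq R_J$, of order at most $|L\cap R\cap V(J')|$. Then
$$\big(L_J\cup(L\cap K),\ R_J\cup(R\cap K)\big)$$
is a separation of $F$ of no larger order than $(L,R)$, and its sides contain $U\cap L$ and $U\cap R$. Hence a violation of $(**)$ in $F'$ would give one in $F$.

By the minimality of $F$ we have $|V(J)|\le p(s)$. Thus $F$ is firm. ∎

**Lemma 4.** *For every graph $H$ and function $p$ there are $\alpha$ and $p'$ such that, for every $q'$, there is a $q$ with the following property. If $G$ is an $H$-minor-free $(p,q)$-firm graph on $n$ vertices and $n$ is sufficiently large, then there is an $(\alpha,p',q')$-pair $(G',Z)$ with $\Omega(n^{1/3})$ vertices such that $G'-N[Z]$ is an induced minor of $G$.*

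*Proof.* Take $\alpha$ and $\theta$ from Theorem 4. Define $g(s)=\alpha+(\alpha^2+3)s$ and $q=\max(\theta,g(q'))$. In every separation of $G$ of order $s\le q$, one side has at most $p(s)+s$ vertices. For large $n$ these sides form a tangle, to which we apply Theorem 4.

Construct $G'$ from $G_0$ as follows.

1. Add every edge of a flap that has both ends in $G_0$.
2. For every nonempty set $N$ that is the neighborhood, in some flap $G_i$, of a component of $G_i-\Omega_i$, add one vertex $x_N$ adjacent to $N$.
3. For every vortex $G_i$, add the path $w_1w_2\cdots$ through $\Omega_i$, and add a vertex adjacent to all of $\Omega_i$. Let $Z$ be the set of these vertices.

All additions can be drawn in the discs $\Delta_i$, so $G'$ has Euler genus at most $\alpha$. Deleting $N[Z]$ removes everything added in Step 3. Each $x_N$ can be represented by one component that gives rise to it. Hence $G'-N[Z]$ is an induced minor of $G$.

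We next bound the size. Every vertex outside $A\cup V(G_0)$ lies in a bag or in a flap. There are at most $\alpha|V(G_0)|$ bags. By item 5 of Theorem 4, bags and flaps have bounded size. For a fixed set $\Omega$, the flaps with $\Omega_i=\Omega$ together have at most $p(\alpha+3)$ vertices outside $\Omega$, by firmness applied to $A\cup\Omega$. Therefore $n=O((|V(G_0)|+1)^3)$.

Finally we verify firmness. Let $S$ be a set of $s\le q'$ vertices of $G'-Z$. Let $S^*\subseteq V(G)$ be the union of:

- $A$ and $S\cap V(G_0)$;
- the sets $N$ with $x_N\in S$; and
- the sets $X_j\cap X_{j+1}$, over all vortices and all $j$ with $w_j\in S$.

Then $|S^*|\le g(s)$.

We claim that two vertices of $G_0$ that are connected in $G-S^*$ are also connected in $G'-Z-S$. A path between them consists of edges of $G_0$, and of subpaths of flaps and vortices that meet $G_0$ only in their ends. A subpath of a flap is an edge of $G'$ or can be routed through a vertex $x_N\notin S$. A subpath of a vortex from $w_a$ to $w_b$, with $a<b$, meets $X_j\cap X_{j+1}$ for every $a<j<b$. So none of these $w_j$ lies in $S$, and we can use the path added in Step 3.

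Thus all but $h=p(g(s))+g(s)$ vertices of $G_0$ lie in one component of $G'-Z-S$. A vertex $x_N\notin S$ outside this component has all its neighbors among the exceptions, so there are at most $h^3$ such vertices. We may take $p'(s)=h+h^3$. ∎

*Proof of Theorem 5.* Choose the constants in the following order:

1. $p$ from Lemma 3;
2. $\alpha$ and $p'$ from Lemma 4;
3. $q_1$, $L$, and $\gamma$ from Lemma 1, applied to $\alpha$ and $p'$;
4. $q_2$ from Lemma 2, applied to $\alpha$, $p'$, and $L$;
5. $q$ from Lemma 4, with $q'=\max(q_1,q_2)$.

Let $e$ be a constant such that $(\frac34(d+1))^e\ge d^3/\gamma$ for all $d\ge1$.

Lemmas 3 and 4 turn the given graph into an $(\alpha,p',q')$-pair with $\Omega(n^{1/6})$ vertices. By Lemma 2, the pair has an $(m,L)$-family with $m=\Omega(n^{1/6})$. Apply Lemma 1 as long as $m\ge4$. Each application multiplies $\ell$ by at least $3/2$, so the process stops. By the choice of $e$, the product $m\ell^e$ never decreases. At the end $1\le m<4$, so $\ell=\Omega(n^{1/(6e)})$. By Observation 1, the original graph has a hole of at least this length. ∎

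## 4. Induced Paths versus Directed Paths

We now turn to the two questions of [11]. Table 1 compares the answers with the known results for ordinary paths.

| Problem | Planar graphs | $H$-minor-free graphs, $H$ nonplanar |
|---|---|---|
| Long Path | polynomial Turing kernel [10] | polynomial Turing kernel [11] |
| Long Induced Path | polynomial Turing kernel (Thm. 6) | polynomial Turing kernel (Thm. 6) |
| Directed Long Path | WK[1]-hard (Thm. 7) | WK[1]-hard (Thm. 7) |

*Table 1. Turing kernelization of path problems parameterized by the number of vertices on the path. For digraphs, the restriction is on the underlying graph.*

### 4.1. Polynomial Turing Kernel for Induced Paths

**Theorem 6.** *For every graph $H$, Long Induced Path has a polynomial Turing kernel on $H$-minor-free graphs.*

Let $q$, $n_0$, and $\varepsilon$ be given by Theorem 5. The algorithm has a single reduction rule. It marks a witness for each pattern on a constant-size set, as in [6], and it finds the witnesses with the oracle, as in [10, 11].

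Let $A\subseteq V(G)$ satisfy $|N(A)|\le2q$. A *pattern* consists of:

- an assignment of distinct positions in $\{1,\dots,k\}$ to some of the vertices of $N(A)$; and
- a set $I$ that is a union of maximal intervals of unassigned positions.

A *witness* for the pattern places distinct vertices of $A$ at the positions in $I$, so that any two vertices with positions are adjacent exactly when their positions are consecutive. There are at most $2^{2q+1}(k+1)^{2q}$ patterns. Put $P=k\cdot2^{2q+1}(k+1)^{2q}$.

**Reduction Rule 1.** *For each pattern that has a witness, mark the vertices of one witness. Delete all unmarked vertices of $A$.*

**Lemma 5.** *Rule 1 is safe and leaves at most $P$ vertices of $A$.*

*Proof.* The bound is immediate, and deleting vertices creates no induced paths. Let $Q$ be an induced path on $k$ vertices in $G$. Each component of $Q-N(A)$ lies in $A$ or avoids $N[A]$. So $Q$ determines a pattern, in which $I$ is the set of positions of its vertices in $A$, and this pattern has a witness.

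Replace these vertices by the marked witness. The adjacencies within $N[A]$ are correct by definition. A vertex of $Q$ outside $N[A]$ has no neighbor in $A$, and its position is not next to a position in $I$. The result is therefore an induced path on $k$ vertices that survives the rule. ∎

We find a set to which the rule applies by the descent used in recursive understanding [12].

*Proof of Theorem 6.* Let $N_0=\max(n_0,(P+2q)^4,(k+1)^{1/\varepsilon})$, which is polynomial in $k$. If $|V(G)|\le N_0$, ask the oracle. Otherwise start with $A=V(G)$. We maintain $|A|>P$ and $|N(A)|\le2q$.

While $|A|>N_0$, test whether $G[N[A]]$ is $(P+2q,q)$-unbreakable. This takes polynomial time: try all separators of size at most $q$, and solve a subset-sum problem on the sizes of the components.

- If it is unbreakable, Theorem 5 gives a hole on at least $k+1$ vertices, and we answer yes.
- Otherwise we obtain a separation $(L,R)$ of $G[N[A]]$ of order at most $q$ with $|L\setminus R|,|R\setminus L|>P+2q$. By symmetry, assume that $L\setminus R$ contains at most $q$ vertices of $N(A)$. Replace $A$ by $A\cap(L\setminus R)$. This set is smaller than $A$, has more than $P$ vertices, and has at most $2q$ neighbors.

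When $|A|\le N_0$, apply Rule 1. The witnesses are found by oracle queries about $G[N[A]]$, which has $k^{O(1)}$ vertices. Since $|A|>P$, at least one vertex is deleted, and we start again on the smaller graph. The algorithm ends after at most $|V(G)|$ rounds. ∎

### 4.2. Lower Bound for Directed Paths

Before giving the construction, we describe the idea. The long path will wind around the drawing many times, so that it passes from top to bottom in parallel strands. Each strand carries one bit. Strands may choose between branches, but strands that choose differently run into a common crossing. A group of strands must therefore select one leaf of a binary tree together, and the leaf checks their bits. The tree has polynomially many leaves but only logarithmic depth.

**Theorem 7.** *Directed Long Path is WK[1]-hard on planar digraphs.*

*Proof.* We give a polynomial parameter transformation from Clique parameterized by $k\log n$. Let $(G,k)$ be an instance with $k\ge2$. By adding isolated vertices, assume that $V(G)=\{0,1\}^b$ with $1\le b=O(\log n)$.

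We first construct a *diagram*. This is a digraph drawn with all arcs going downward, in which arcs may cross, but only two at any point. It has $W=kb$ *strands*, divided from left to right into $k$ blocks of $b$ strands. A *row* for $r$ strands consists of $2r$ vertices on a horizontal line, labeled $(1,0),(1,1),\dots,(r,0),(r,1)$ in this order. To *join* two rows means to add pairwise noncrossing arcs between equally labeled vertices.

1. A *splitter* has an input row, two middle rows side by side below it, and two output rows side by side below those. Join the input row to both middle rows. Join the left middle row to the right output row, and the right middle row to the left output row. Every arc of one of these last two joins crosses every arc of the other.
2. A *gate* acts on the $2b$ strands of two neighboring blocks. Its upper half is a complete binary tree of splitters of depth $2b$, whose leaf rows are indexed by the pairs $(u,v)\in V(G)^2$. Its lower half is the upside-down copy of this tree, with arcs again directed downward. If $u$ and $v$ are adjacent in $G$, connect the two leaf rows indexed by $(u,v)$ as follows. For each $i$, add an arc from $(i,\sigma_i)$ to $(i,\sigma'_i)$, where $\sigma$ is the concatenation $uv$ and $\sigma'$ is the concatenation $vu$.
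3. Place $\binom k2$ gates below one another, following a sequence of exchanges of neighboring blocks that reverses the order of the $k$ blocks. In such a sequence, every two blocks are exchanged exactly once. Each strand outside a gate passes beside it on two vertical arcs.
4. For each strand $i$, add a vertex $s_i$ at the top with arcs to its first two vertices, and a vertex $t_i$ at the bottom with arcs from its last two vertices. All $s_i$ lie at one height, and so do all $t_i$.

Draw the splitters at each depth of a tree as disjoint horizontal translates of one another. A splitter has $O(b^2)$ crossings, so the vertices and crossings of the diagram occupy $\Lambda=O(k^2b^3)$ different heights. The diagram has polynomial size.

A *routing* is a set of directed $s_i$–$t_i$ paths, one for each $i$, that are pairwise disjoint as curves.

**Claim 4.** *A routing exists if and only if $G$ has a $k$-clique.*

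*Proof.* Consider a routing. In each row, the second coordinates of the vertices used by a block of strands spell a vertex of $G$. The paths that enter a splitter all leave through the same output row, since otherwise two of them would cross. So in each gate they reach a single leaf $(u,v)$. They can continue only if they spell $u$ and $v$ and these vertices are adjacent. They then leave the gate spelling $v$ and $u$. Every two of the $k$ vertices spelled at the top meet in some gate, so these vertices form a clique.

Conversely, let the blocks spell the vertices of a clique, and in each gate send all its paths through the matching leaf. These paths use the same sequence of rows, so they do not cross. ∎

We now turn the diagram into a planar digraph $D$. Make every crossing a vertex. Subdivide the arcs so that each one joins two consecutive heights among the $\Lambda$ heights. Then replace every vertex $v$ by two vertices $v^0$ and $v^1$.

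- If $v$ is not a crossing, add the arc $v^0v^1$. The arcs that entered $v$ now enter $v^0$, and those that left $v$ now leave $v^1$.
- If $v$ is a crossing, put $v^0$ on the left and $v^1$ on the right, and add both arcs between them. Attach the two arcs on the left of the crossing to $v^0$ and the two on the right to $v^1$.

Both replacements preserve planarity. A path through a crossing visits both $v^0$ and $v^1$ if it goes straight, and only one of them if it turns.

Finally, for $i<W$ add a *return arc* from $t_i^1$ to $s_{i+1}^0$. These arcs preserve the left-to-right order, so they can be drawn as nested curves around the right side of the diagram. Put $k^*=2\Lambda W$.

**Claim 5.** *$D$ has a directed path on $k^*$ vertices if and only if a routing exists.*

*Proof.* A routing gives $W$ disjoint paths on $2\Lambda$ vertices each, and the return arcs concatenate them.

Conversely, deleting the return arcs from a directed path leaves at most $W$ subpaths. Each has at most two vertices at every height. If the path has $k^*$ vertices, there are exactly $W$ subpaths, and each contains a full pair $v^0,v^1$ at every height. So they run from top to bottom, go straight at every crossing, and share no vertex or crossing. They form a routing. ∎

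Since $k^*=O(k^3\log^4n)$, the two claims show that the construction is a polynomial parameter transformation. ∎

## 5. Conclusion

We have answered the questions of Jansen, Pilipczuk, and Wrochna on induced and directed paths in planar graphs. For induced paths, excluding a minor limits the adjacencies that obstruct the merging of holes, and a polynomial Turing kernel follows. Planar digraphs, in contrast, can contain large branching structures without containing long paths, and this makes the directed problem WK[1]-hard.

The exponent of our kernel depends on $H$, and our use of Theorem 3 gives no explicit bound on it. It would be interesting to find a small exponent for planar graphs, or one that is independent of $H$, as is known for Long Path [11]. We also do not know how large $\varepsilon$ can be in Theorem 5. Finally, the proof of Lemma 1 relies on the sparsity of minors. Do Theorems 5 and 6 extend to graphs of bounded degree, or to all classes that exclude a topological minor?
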